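\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\KH}{\mathsf{K}}
\newcommand{\Va}{\mathsf{\Delta}}
\newcommand{\dist}{\mathrm{d}}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\Sp}{S}

\title{Halving and doubling:\\ A short proof of the duality for $\delta$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
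\maketitle

\begin{abstract}
Isbell showed in 1982 that the algebraic theory dual to compact Hausdorff
spaces is generated by finitely many finitary operations and the series
$\sum x_i/2^i$. Marra and Reggio later axiomatised this theory by adding six
equations to those of MV-algebras. Their proof passes through lattice-ordered
groups, maximal ideals, the classical Stone-Weierstrass Theorem, and a long
sequence of equational computations. We give a short proof that uses none of
these. It also shows that one of the six equations is redundant, and that
three simple laws for halving are all that is needed.

\medskip\noindent
\emph{Keywords:} Stone duality, compact Hausdorff spaces, MV-algebras,
infinitary varieties, Stone-Weierstrass Theorem.

\noindent\emph{2020 MSC:} Primary: 03C05. Secondary: 06D35, 08A65, 54C35.
\end{abstract}

\section{Introduction.}

A compact Hausdorff space of dimension zero is determined by its continuous
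maps into $\{0,1\}$. These form a Boolean algebra, and Stone duality says that
every Boolean algebra arises in this way.

For a general compact Hausdorff space $X$, replace $\{0,1\}$ by $I:=[0,1]$, and
write $\C(X)$ for the set of continuous maps $X\to I$. By a result of Duskin
\cite[5.15.3]{Duskin}, the category $\KH$ of compact Hausdorff spaces and
continuous maps is again dual to a variety, provided infinitary operations are
allowed. Isbell \cite{Isbell} found that one such operation is enough, namely
\begin{equation}\label{e:isbell}
\delta(x_1,x_2,\ldots):=\sum_{i=1}^{\infty}\frac{x_i}{2^i}.
\end{equation}
Marra and Reggio \cite{MR} then defined a variety $\Va$ of
\emph{$\delta$-algebras} by six equations over MV-algebras, and proved that
homming into $I$ gives a dual equivalence between $\Va$ and $\KH$
\cite[Theorem 8.2]{MR}. We give a new proof of this theorem.

The problem is to show that a $\delta$-algebra $A$ is isomorphic to $\C(X)$,
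where $X$ is the space of homomorphisms $A\to I$. For injectivity, Marra and
Reggio develop the calculus of finite sums in $A$ and prove that the radical of
$A$ is closed under $\delta$. For surjectivity, they transfer the
Stone-Weierstrass Theorem from lattice-ordered groups along Mundici's
equivalence, make the approximations monotone, and extract a fast subsequence.

Both parts can be shortened. The calculus of finite sums is replaced by a single
recursion for $\delta$. Closure of the radical is unnecessary, because the one
series that has to be small is visibly the half of another element.
Approximation is unnecessary too: every $f\in\C(X)$ is the mean of a function
from $A$ and another member of $\C(X)$, and iterating this writes $f$ as a
series \eqref{e:isbell}. No result of \cite{MR} is assumed. Beyond the first
properties of MV-algebras, we use only Tychonoff's Theorem, Urysohn's Lemma, and
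Chang's completeness theorem. The last is a convenience, and can be traded for
textbook facts already used in \cite{MR} (Remark~\ref{r:chang}).

\begin{remark}[Earlier work]
Several ingredients come from \cite{MR}: the series built from the doubles of an
infinitesimal (Theorem 5.5 there), the uniqueness of halves and the limit
argument of our Section~\ref{s:preserve} (Lemmas 6.1 and 6.2 there), and the use
of binary expansions to obtain scalars. Our recursion for $\delta$ is also the
basic law of the infinitary midpoint operation of Escard\'o and Simpson
\cite{ES}. Lemma~\ref{l:points} is known, and its proof is a compactness
argument familiar from {\L}ukasiewicz logic, cf.\ \cite{Hay,Wojcicki}.
Section~\ref{s:SW} combines the double compactness argument of \cite{Stone} with
the iteration in Urysohn's proof of the Tietze extension theorem, which is a
classical route to density theorems.

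The closest later treatment is by Reggio \cite{Reggio}, who derives the
Stone-Weierstrass Theorem from a Beth definability property of $\Va$, and takes
semisimplicity and fullness from \cite{MR}. Different infinitary operations,
which compute limits of Cauchy sequences, are used in \cite{HNN,Abbadini} for
compact ordered spaces and in \cite{AMS} for metrically complete lattice-ordered
groups.
\end{remark}

Section~\ref{s:pre} contains the background on MV-algebras, and
Section~\ref{s:delta} extracts three laws from the axioms of $\Va$. In
Sections~\ref{s:semisimple} and~\ref{s:preserve} we show that the
MV-homomorphisms into $I$ separate elements and preserve $\delta$.
Section~\ref{s:SW} gives the series expansion, and Section~\ref{s:main} the
duality, Theorem~\ref{t:main}.

\section{Background on MV-algebras.}\label{s:pre}

An \emph{MV-algebra} is a commutative monoid $(A,\oplus,0)$ with an involution
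$\neg$ such that $x\oplus\neg0=\neg0$ and the operation
$x\vee y:=\neg(\neg x\oplus y)\oplus y$ is commutative. One sets
\begin{gather*}
1:=\neg0,\qquad x\odot y:=\neg(\neg x\oplus\neg y),\qquad x\ominus y:=x\odot\neg y,\\
x\wedge y:=\neg(\neg x\vee\neg y),\qquad \dist(x,y):=(x\ominus y)\oplus(y\ominus x).
\end{gather*}
We use the following facts from \cite[Sections 1.1--1.2]{CDM}. The operations
$\vee,\wedge$ make $A$ a lattice, in which $x\leq y$ means $x\ominus y=0$. In
particular, $x\odot x=0$ means $x\leq\neg x$. Moreover $x\leq x\oplus y$, and
$\dist(x,y)=0$ exactly when $x=y$.

The interval $I$ is an MV-algebra under $x\oplus y:=\min\{x+y,1\}$ and
$\neg x:=1-x$. Here $x\odot y=\max\{x+y-1,0\}$ and $\dist(x,y)=|x-y|$. For a
space $X$, the set $\C(X)$ is an MV-algebra under the pointwise operations.

\begin{theorem}[Chang's completeness theorem {\cite{Chang}, \cite[2.5.3]{CDM}}]\label{t:chang}
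An equation in $\oplus,\neg,0$ that holds in $I$ holds in every MV-algebra.\qed
\end{theorem}

\begin{lemma}\label{l:mv}
Let $x,y$ be elements of an MV-algebra.
\begin{enumerate}
\item If $y\leq x$, then $x=y\oplus\dist(x,y)$ and $y\odot\dist(x,y)=0$.
\item $(x\oplus y)\ominus y=x\wedge\neg y$.
\item If $x\oplus x=y\oplus y$ and $x\odot x=y\odot y$, then $x=y$.
\end{enumerate}
\end{lemma}
\begin{proof}
In item 1 we have $\dist(x,y)=x\ominus y$. Now $y\oplus(x\ominus y)=x\vee y=x$,
and $y\odot x\odot\neg y=0$. Item 2 is the definition of $\wedge$, unfolded. For
item 3, note that $2x=(x\oplus x)+(x\odot x)$ in $I$. Hence
\[
\dist(x,y)\leq\dist(x\oplus x,\,y\oplus y)\oplus\dist(x\odot x,\,y\odot y)
\]
holds in $I$, and so in every MV-algebra by Theorem~\ref{t:chang}.
\end{proof}

The next observation is behind each of our compactness arguments.

\begin{lemma}\label{l:cover}
Let $K$ be a closed subset of a compact space $X$, and let $J\subseteq\C(X)$
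contain $0$ and be closed under $\oplus$. If $J$ has no common zero in $K$, then
some member of $J$ equals $1$ on $K$.
\end{lemma}
\begin{proof}
Finitely many of the open sets $\{f>0\}$, with $f\in J$, cover $K$. The
$\oplus$-sum $g\in J$ of these functions is positive on $K$, so $g\geq 1/n$ on
$K$ for some $n$. Take the $\oplus$-sum of $n$ copies of $g$.
\end{proof}

\begin{notation}
For an MV-algebra $A$, let $\Sp(A)$ be the set of MV-homomorphisms $A\to I$, with
the topology it inherits from $I^A$. It is closed in $I^A$, since $\oplus$ and
$\neg$ are continuous on $I$. Thus $\Sp(A)$ is a compact Hausdorff space.
\end{notation}

\begin{lemma}\label{l:points}
Let $A$ be an MV-algebra and $a\in A$. If $p(a)=0$ for all $p\in\Sp(A)$, then
$a\odot a=0$.
\end{lemma}
\begin{proof}
Take a variable $\xi_b$ for each $b\in A$. An MV-term $t$ in these variables
defines a function $t^I\in\C(I^A)$, and it has a value $t^A\in A$ under
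$\xi_b\mapsto b$. The set $J:=\{t^I\mid t^A=0\}$ contains $0$ and is closed under
$\oplus$. It contains the functions defined by
\[
\xi_0,\qquad \dist(\xi_{\neg b},\neg\xi_b),\qquad
\dist(\xi_{b\oplus c},\,\xi_b\oplus\xi_c)\qquad(b,c\in A),
\]
so every common zero of $J$ is a homomorphism $A\to I$. By hypothesis, none lies
in $K:=\{p\in I^A\mid p(a)\geq\frac12\}$. Lemma~\ref{l:cover} gives a term $t$
with $t^A=0$ and $t^I=1$ on $K$. Since $(\xi_a\odot\xi_a)^I$ vanishes outside
$K$, the inequality $\xi_a\odot\xi_a\leq t$ holds identically in $I$. By
Theorem~\ref{t:chang} it holds in $A$, whence $a\odot a\leq t^A=0$.
\end{proof}

\section{Three laws for $\delta$-algebras.}\label{s:delta}

Let $\delta$ be an operation of countably infinite arity. We abbreviate
$x_1,x_2,\ldots$ to $\vec x$, and put
\[
h(x):=\delta(x,0,0,\ldots).
\]
This \emph{halving} operation is denoted $f_{\frac12}$ in \cite{MR}.

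\begin{definition}[{\cite[Definition 4.2]{MR}}]
A \emph{$\delta$-algebra} is an MV-algebra with an operation $\delta$ satisfying:
\begin{description}
\item[A1] $\dist(\delta(\vec x),h(x_1))=\delta(0,x_2,x_3,\ldots)$.
\item[A2] $h(\delta(\vec x))=\delta(h(x_1),h(x_2),\ldots)$.
\item[A3] $\delta(x,x,\ldots)=x$.
\item[A4] $\delta(0,\vec x)=h(\delta(\vec x))$.
\item[A5] $\delta(x_1\oplus y_1,x_2\oplus y_2,\ldots)\geq\delta(\vec x)$.
\item[A6] $h(x\ominus y)=h(x)\ominus h(y)$.
\end{description}
The category $\Va$ has the $\delta$-algebras as objects, and the
MV-homomorphisms that preserve $\delta$ as morphisms.
\end{definition}

\begin{example}
With $\delta$ given by \eqref{e:isbell}, the interval $I$ is a $\delta$-algebra:
we have $h(x)=x/2$, and the six axioms are immediate. The series converges
uniformly, so each $\C(X)$ is a $\delta$-algebra under the pointwise operations.
We identify $r\in I$ with the constant function $r$. If $r_1,r_2,\ldots\in\{0,1\}$
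is a binary expansion of $r$, then $r=\delta(r_1,r_2,\ldots)$. Hence
\emph{every $\delta$-subalgebra of $\C(X)$ contains the constants, and every
morphism $\C(X)\to I$ of $\Va$ fixes them}.
\end{example}

\begin{lemma}\label{l:laws}
Every $\delta$-algebra satisfies the following laws.
\begin{description}
\item[B1] $h(x)\oplus h(x)=x$ and $h(x)\odot h(x)=0$.
\item[B2] $\delta(x_1,x_2,\ldots)=h(x_1)\oplus h(\delta(x_2,x_3,\ldots))$.
\item[B3] $h(\delta(x_1,x_2,\ldots))=\delta(h(x_1),h(x_2),\ldots)$.
\end{description}
\end{lemma}
\begin{proof}
Applying \textbf{A5} to $(x_1,0,0,\ldots)$ and $(0,x_2,x_3,\ldots)$ gives
$h(x_1)\leq\delta(\vec x)$. By \textbf{A1} and \textbf{A4}, the distance between
these two elements is $h(\delta(x_2,x_3,\ldots))$. So Lemma~\ref{l:mv}.(1) yields
\textbf{B2}, together with $h(x_1)\odot h(\delta(x_2,x_3,\ldots))=0$. For a
constant sequence these two equations become \textbf{B1}, by \textbf{A3}. Finally,
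\textbf{B3} is \textbf{A2}.
\end{proof}

Only these laws will be used. We call an MV-algebra with an operation $\delta$
satisfying \textbf{B1}--\textbf{B3} a \emph{weak $\delta$-algebra}.

\section{Homomorphisms into $I$ separate elements.}\label{s:semisimple}

The idea is that an element $a$ killed by all homomorphisms can be doubled
indefinitely without truncation. The series $a+a+\cdots$ is then a value of
$\delta$, and it absorbs $a$.

\begin{proposition}\label{p:semisimple}
Let $A$ be a weak $\delta$-algebra and $x,y\in A$. If $p(x)=p(y)$ for all
$p\in\Sp(A)$, then $x=y$.
\end{proposition}
\begin{proof}
Put $a_0:=\dist(x,y)$ and $a_{n+1}:=a_n\oplus a_n$. Every $p\in\Sp(A)$ vanishes on
every $a_n$, so $a_n\odot a_n=0$ by Lemma~\ref{l:points}. By \textbf{B1}, both
$z=a_n$ and $z=h(a_{n+1})$ satisfy $z\oplus z=a_{n+1}$ and $z\odot z=0$. Thus
$h(a_{n+1})=a_n$ by Lemma~\ref{l:mv}.(3). For $v:=\delta(a_1,a_2,\ldots)$ we obtain
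\begin{align*}
v&=\delta(h(a_2),h(a_3),\ldots)=h(\delta(a_2,a_3,\ldots)),\tag{\textbf{B3}}\\
v&=h(a_1)\oplus h(\delta(a_2,a_3,\ldots))=a_0\oplus v.\tag{\textbf{B2}}
\end{align*}
The first line and \textbf{B1} give $v\leq\neg v$, and the second gives
$a_0\leq v$. By Lemma~\ref{l:mv}.(2),
\[
a_0=a_0\wedge\neg v=(a_0\oplus v)\ominus v=v\ominus v=0.\qedhere
\]
\end{proof}

\section{Homomorphisms into $I$ preserve $\delta$.}\label{s:preserve}

\begin{lemma}\label{l:series}
If $r_n,s_n\in I$ satisfy $s_n=\frac12(r_n+s_{n+1})$ for all $n\geq1$, then
$s_1=\delta(r_1,r_2,\ldots)$.
\end{lemma}
\begin{proof}
By induction, $s_1-\sum_{i=1}^n r_i/2^i=s_{n+1}/2^n$, which tends to $0$.
\end{proof}

\begin{proposition}\label{p:preserve}
If $A$ is a weak $\delta$-algebra, every $p\in\Sp(A)$ preserves $\delta$.
\end{proposition}
\begin{proof}
By \textbf{B1}, the number $t:=p(h(x))$ satisfies $t\odot t=0$ and
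$t\oplus t=p(x)$. Hence $p(h(x))=p(x)/2$. Given $\vec x$, put
$s_n:=p(\delta(x_n,x_{n+1},\ldots))$. Then \textbf{B2} gives
$s_n=\frac12p(x_n)\oplus\frac12s_{n+1}=\frac12(p(x_n)+s_{n+1})$, and
Lemma~\ref{l:series} applies.
\end{proof}

\section{The Stone-Weierstrass Theorem, by series expansion.}\label{s:SW}

In this section $X$ is a compact Hausdorff space, and $B$ is a
$\delta$-subalgebra of $\C(X)$ that separates the points of $X$.

\begin{lemma}\label{l:urysohn}
For disjoint closed sets $K,L\subseteq X$, some member of $B$ equals $0$ on $K$
and $1$ on $L$.
\end{lemma}
\begin{proof}
Fix $y\in L$. Given $x\in K$, choose $g\in B$ with $g(x)\neq g(y)$. Then
$|g-g(y)|=\dist(g,g(y))$ lies in $B$, and vanishes at $y$ but not at $x$. So
Lemma~\ref{l:cover}, applied to $\{b\in B\mid b(y)=0\}$, gives $b\in B$ equal to
$0$ at $y$ and to $1$ on $K$. Its negation is $0$ on $K$ and $1$ at $y$. As $y$
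was arbitrary, $\{b\in B\mid b=0\text{ on }K\}$ has no common zero in $L$. Apply
Lemma~\ref{l:cover} again.
\end{proof}

\begin{proposition}\label{p:SW}
$B=\C(X)$.
\end{proposition}
\begin{proof}
Let $f\in\C(X)$. By Lemma~\ref{l:urysohn} there are $u,w\in B$ with
\[
u=0\text{ on }\{f\leq\tfrac14\},\quad u=1\text{ on }\{f\geq\tfrac12\},\quad
w=0\text{ on }\{f\leq\tfrac12\},\quad w=1\text{ on }\{f\geq\tfrac34\}.
\]
Put $b:=\delta(u,w,w,\ldots)=\frac12(u+w)\in B$. At each point of $X$, the values
of $2f$ and $b$ fall in one of the columns of this table:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
2f&[0,\frac12]&[\frac12,1]&[1,\frac32]&[\frac32,2]\\ \hline
b&\{0\}&[0,\frac12]&[\frac12,1]&\{1\}
\end{array}
\]
In each case $0\leq 2f-b\leq1$. Thus $f=\frac12(b+f')$ with $b\in B$ and
$f':=2f-b\in\C(X)$.

Starting from $f_1:=f$ and repeating this step, we obtain $b_n\in B$ and
$f_n\in\C(X)$ with $f_n=\frac12(b_n+f_{n+1})$ for all $n$. Lemma~\ref{l:series},
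applied at each point, gives $f=\delta(b_1,b_2,\ldots)\in B$.
\end{proof}

\section{The duality.}\label{s:main}

For a weak $\delta$-algebra $A$ and a compact Hausdorff space $X$, consider the
evaluation maps
\begin{align*}
\eta_A&\colon A\to\C(\Sp(A)),&\eta_A(a)(p)&:=p(a),\\
\epsilon_X&\colon X\to\Sp(\C(X)),&\epsilon_X(x)(f)&:=f(x).
\end{align*}

\begin{lemma}\label{l:eta}
For every weak $\delta$-algebra $A$, the map $\eta_A$ is a bijection that
preserves $\oplus,\neg,0$ and $\delta$.
\end{lemma}
\begin{proof}
It preserves the operations by Proposition~\ref{p:preserve}, and is injective by
Proposition~\ref{p:semisimple}. Its image is a $\delta$-subalgebra that separates
points, because distinct homomorphisms differ at some $a\in A$. So it is
surjective by Proposition~\ref{p:SW}.
\end{proof}

\begin{lemma}\label{l:epsilon}
For every compact Hausdorff space $X$, the map $\epsilon_X$ is a homeomorphism.
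\end{lemma}
\begin{proof}
It is continuous, and it is injective by Urysohn's Lemma. Let $p\in\Sp(\C(X))$.
The set $J:=p^{-1}(0)$ contains $0$, is closed under $\oplus$, and omits $1$. By
Lemma~\ref{l:cover} it has a common zero $x\in X$. Now $p$ preserves $\delta$ by
Proposition~\ref{p:preserve}, so it fixes the constants. Hence
$\dist(f,p(f))\in J$ for each $f\in\C(X)$, and evaluating at $x$ gives
$f(x)=p(f)$. Thus $\epsilon_X$ is a continuous bijection between compact
Hausdorff spaces.
\end{proof}

By Proposition~\ref{p:preserve} we have $\Sp(A)=\hom_{\Va}(A,I)$ for each
$\delta$-algebra $A$, while $\C(X)=\hom_{\KH}(X,I)$ by definition. Precomposition
with a morphism of $\Va$ is continuous, and precomposition with a continuous map
preserves pointwise operations. So $\Sp$ and $\C$ are contravariant functors.

\begin{theorem}[{\cite[Theorem 8.2]{MR}}]\label{t:main}
The categories $\KH$ and $\Va$ are dually equivalent via
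$\hom_{\KH}(-,I)\colon\KH\to\Va$ and $\hom_{\Va}(-,I)\colon\Va\to\KH$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{l:laws}, \ref{l:eta} and~\ref{l:epsilon}, all the maps $\eta_A$ and
$\epsilon_X$ are isomorphisms. They are natural: for $k\colon A\to A'$ in $\Va$,
both paths around the square send $a$ to $p\mapsto p(k(a))$, and for
$g\colon X\to X'$ in $\KH$, both send $x$ to $f\mapsto f(g(x))$.
\end{proof}

The proof also yields a smaller set of axioms, and recovers
\cite[Theorem 6.3]{MR}.

\begin{corollary}
Over MV-algebras, $\Va$ is axiomatised by \textup{\textbf{B1}--\textbf{B3}}, and
\textup{\textbf{A6}} follows from \textup{\textbf{A1}--\textbf{A5}}. Moreover,
every MV-homomorphism between $\delta$-algebras preserves $\delta$.
\end{corollary}
\begin{proof}
By Lemma~\ref{l:eta}, a weak $\delta$-algebra is isomorphic to some $\C(X)$, so it
satisfies \textbf{A1}--\textbf{A6}. The proof of Lemma~\ref{l:laws} did not use
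\textbf{A6}. Finally, let $k\colon A\to A'$ be an MV-homomorphism between
$\delta$-algebras. For each $p\in\Sp(A')$, both $p$ and $p\circ k$ preserve
$\delta$. So $k(\delta(\vec x))$ and $\delta(k(x_1),k(x_2),\ldots)$ have the same
image under every $p$, and are equal by Proposition~\ref{p:semisimple}.
\end{proof}

\begin{remark}\label{r:chang}
Chang's theorem was used twice, and Theorem~\ref{t:main} can be proved without it.
First, Lemma~\ref{l:points} is immediate from two standard facts: every simple
MV-algebra embeds in $I$ \cite[3.5.1]{CDM}, and an element $a$ that lies in all
maximal ideals satisfies $a\leq\neg a$ \cite[3.6.4]{CDM}. Second,
Lemma~\ref{l:mv}.(3) served only to show that $a\odot a=0$ implies
$h(a\oplus a)=a$. In a $\delta$-algebra, \textbf{A5} gives
$h(a)\leq h(a\oplus a)$, while \textbf{A6} and Lemma~\ref{l:mv}.(2) give
\[
h(a\oplus a)\ominus h(a)=h(a\wedge\neg a)=h(a).
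\]
Hence $h(a\oplus a)=h(a)\oplus h(a)=a$, by Lemma~\ref{l:mv}.(1) and \textbf{B1}.
\end{remark}

\end{document}
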